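\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Dlat}{D_{\mathrm{lat}}}
\newcommand{\opa}{\overline{\mathrm{pa}}}
\newcommand{\oL}{\overline{\Lambda}}
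\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\Wout}{W^{\mathrm{out}}}

\title[Colored Trek Separation]{Colored Trek Separation and the Rank of
  Covariance Matrices across Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Structural equation model, trek separation, latent variables,
  identifiability, generic partitioned matrix}

\begin{document}

\begin{abstract}
  Trek separation determines the generic rank of each submatrix of the
  covariance matrix in a linear structural equation model. When latent
  variables are arbitrarily structured, identifying causal effects calls for
  the rank of more general matrices, whose blocks come from different
  subgraphs but share their edge coefficients. Sturma and Drton gave a
  sufficient condition for such a matrix to be invertible. They check it
  with an integer program, and they conjectured that the linear relaxation
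  gives the same answer. In this paper, we determine the generic rank
  exactly when the rows and the columns each involve two subgraphs, with
  directed cycles allowed. The rank is the least cost of a separator that
  acts on three \emph{colors} carried along treks, and it can be computed in
  deterministic polynomial time. The proof rests on a minimax theorem of
  Iwata and Murota, and the analogous statement for three subgraphs is
  false. We also disprove the conjecture of Sturma and Drton and show that
  their latent-subgraph criterion for identifiability is NP-complete to
  check, even with a single latent separating vertex. In contrast, our rank
  formula gives a strictly stronger criterion that can be checked in
  polynomial time for any fixed number of such vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,D)$ be a directed graph with $n$ vertices and no self-loops. It
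may contain directed cycles. The linear structural equation model of $G$
describes random variables $X_v$, $v\in V$, that solve
\begin{equation}\label{eq:sem}
  X_v \;=\; \sum_{u:\,u\to v\in D}\lambda_{uv}X_u+\epsilon_v,\qquad v\in V,
\end{equation}
for independent centered errors $\epsilon_v$ with variances $\phi_v>0$. For
a set of edges $F\subseteq D$, let $X^F$ solve the equations that remain
when the terms for the edges outside $F$ are dropped. The vectors $X$ and
$X^F$ are built from the same errors and the same coefficients.

Such vectors arise in two ways. If $F$ omits the edges out of a set of
manipulated vertices, then $X^F$ consists of counterfactual variables, and
$(X,X^F)$ is described by the twin network of Balke and Pearl \cite{BP}. If
some variables are latent and $F$ omits the edges out of all observed
vertices, then the observed coordinates of $X^F$ are the residuals left
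after the effects of observed variables have been subtracted. Recursive
methods for identifying causal effects compute these residuals one at a time
and use them alongside the original variables. Each step solves a linear
system whose coefficients are covariances of the two kinds of variables, and
one has to know that this system has full rank.

For covariances of $X$ alone, ranks are completely understood. By the
theorem of Sullivant, Talaska and Draisma \cite{STD}, the generic rank of a
submatrix is the size of a smallest trek-separating set; see \cite{DST} for
graphs with cycles. Equivalently, it is the size of a largest system of
treks without sided intersection. Drton, Robeva and Weihs \cite{DRW} proved
the same for treks whose left sides are confined to one set of vertices and
whose right sides are confined to another. In that setting all rows still
refer to one subgraph, and so do all columns.

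Mixtures of subgraphs appear in the half-trek criterion \cite{FDD}, in its
version for latent factors \cite{BDSW}, and in greater generality in the
work of Sturma and Drton \cite{SD} on models with arbitrary latent
structure. Their \emph{trek separation in subgraphs} certifies that a mixed
determinant is nonzero by exhibiting a trek system without sided
intersection in which each trek respects the subgraphs of its row and its
column. This condition is sufficient, but it is not necessary.

\begin{figure}[t]
  \centering
  \tikzset{v/.style={circle,draw,thick,fill=gray!20,inner sep=0pt,
      minimum size=6.5mm}, e/.style={-latex,thick,blue},
      d/.style={-latex,thick,red,dashed}}
  (a)\;
  \begin{tikzpicture}[baseline=0]
    \node[v] (a) at (0,0.7) {$a$};  \node[v] (b) at (0,-0.7) {$b$};
    \node[v] (g) at (1.6,0) {$g$};
    \node[v] (p) at (3.2,0.7) {$p$}; \node[v] (z) at (3.2,-0.7) {$z$};
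    \draw[e] (a)--(g); \draw[d] (b)--(g);
    \draw[e] (g)--(p); \draw[e] (g)--(z);
  \end{tikzpicture}
  \qquad\qquad (b)\;
  \begin{tikzpicture}[baseline=0]
    \node[v] (s) at (0,0) {$s$}; \node[v] (g) at (1.6,0) {$g$};
    \node[v] (a) at (3.2,0.7) {$a$}; \node[v] (b) at (3.2,-0.7) {$b$};
    \draw[d] (s)--(g); \draw[e] (g)--(a); \draw[e] (g)--(b);
  \end{tikzpicture}
  \caption{Two graphs. In each, the set $F$ consists of the solid
    edges.}\label{fig:intro}
\end{figure}

\begin{example}\label{ex:one}
  For the graph in Figure~\ref{fig:intro}(a),
  \[
    \Cov\big((X_a,X_b),(X_p,X_z^F)\big)=
    \begin{pmatrix}
      \phi_a\lambda_{ag}\lambda_{gp} & \phi_a\lambda_{ag}\lambda_{gz}\\
      \phi_b\lambda_{bg}\lambda_{gp} & 0
    \end{pmatrix}.
  \]
  The matrix is generically invertible, although every trek from $\{a,b\}$
  to $\{p,z\}$ has $g$ on its right side.
\end{example}

One might respond by giving $X$ and $X^F$ separate copies of each vertex and
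applying trek separation to the doubled graph. This errs in the opposite
direction, since it forgets that the copies have equal coefficients.

\begin{example}\label{ex:two}
  For the graph in Figure~\ref{fig:intro}(b), consider the covariances of
  $(X_a,X_b,X_a^F,X_b^F)$ with $(X_s,X_g,X_a,X_b)$. This $4\times4$ matrix
  would be generically invertible if $X^F$ had coefficients of its own. In
  fact its generic rank is $3$, because $X_a-X_a^F$ and $X_b-X_b^F$ are both
  multiples of $X_s$.
\end{example}

There is also a computational obstacle. Trek systems that respect subgraphs
are integer flows of two commodities. Sturma and Drton search for them with
an integer program, and they conjecture that it suffices to solve the linear
relaxation \cite[Conjecture~4.3]{SD}. This would make their identifiability
criterion checkable in polynomial time when the number of latent separating
vertices is bounded.

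In this paper, we give an exact criterion and decide the conjecture.
Section~\ref{sec:background} collects background, including the minimax
theorem of Iwata and Murota \cite{IM} that drives our proof. In
Section~\ref{sec:colored} we introduce \emph{colored trek separation} and
state the main result, Theorem~\ref{thm:main}, which gives the generic rank
for any two subgraphs on each side. Section~\ref{sec:flows} shows that the
conjecture is false, and that a fractional flow is nevertheless a valid
certificate of full rank. In Section~\ref{sec:ident} we prove that the
criterion of \cite{SD} is NP-complete to check, and we replace it by a
strictly stronger one that takes polynomial time. Section~\ref{sec:three}
shows that the rank formula fails for three subgraphs, and
Section~\ref{sec:discussion} lists remaining questions. The two longer
proofs are in the appendices.

\section{Background}\label{sec:background}

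\subsection{Covariances across subgraphs}

Let $\Lambda=(\lambda_{uv})$ be the coefficient matrix in~\eqref{eq:sem},
and let $\Phi=\diag(\phi_v)$. Write $\Lambda_F$ for the result of setting to
zero the entries of $\Lambda$ outside $F\subseteq D$. Then
$X^F=(I-\Lambda_F)^{-T}\epsilon$, and
\[
  \Sigma^{E,F}:=\Cov(X^E,X^F)=(I-\Lambda_E)^{-T}\,\Phi\,(I-\Lambda_F)^{-1}.
\]
Fix edge sets $E_1,E_2,F_1,F_2\subseteq D$ and vertex sets
$A_1,A_2,B_1,B_2\subseteq V$. No containment or disjointness is assumed. Our
object of study is the block matrix
\begin{equation}\label{eq:M}
  M\;=\;\begin{pmatrix}
    \Sigma^{E_1,F_1}_{A_1,B_1} & \Sigma^{E_1,F_2}_{A_1,B_2}\\[4pt]
    \Sigma^{E_2,F_1}_{A_2,B_1} & \Sigma^{E_2,F_2}_{A_2,B_2}
  \end{pmatrix}.
\end{equation}
Its rows are indexed by the pairs $(a,i)$ with $a\in A_i$, and its columns
by the pairs $(b,j)$ with $b\in B_j$. We treat the $\lambda_{uv}$ and
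$\phi_v$ as indeterminates. Thus $\rank M$ is the rank over the field
$\R(\lambda,\phi)$, which is the rank for all parameter values outside a
proper algebraic subset.

\subsection{Treks}

A \emph{trek} from $a$ to $b$ is a walk
$a\leftarrow\cdots\leftarrow t\to\cdots\to b$. The directed walk from the
\emph{top} $t$ to $a$ is its \emph{left side}, and the one from $t$ to $b$
is its \emph{right side}. Either side may consist of $t$ alone. A family of
treks has \emph{no sided intersection} if the left sides are pairwise vertex
disjoint and so are the right sides.

As in \cite{STD}, we unfold treks into directed walks. The \emph{trek
network} $\widehat G$ has two \emph{nodes} $v^\ell$ and $v^r$ for each
$v\in V$. Each edge $u\to v$ of $G$ gives a \emph{left arc}
$v^\ell\to u^\ell$ and a \emph{right arc} $u^r\to v^r$, and each vertex $v$
gives a \emph{top arc} $v^\ell\to v^r$. We identify treks from $a$ to $b$
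with directed walks from $a^\ell$ to $b^r$. A trek-separating set in the
sense of \cite{STD} is then a set of nodes that meets all treks between two
given vertex sets.

\subsection{Generic partitioned matrices}

Let $\mathbb F$ be a field. A \emph{generic partitioned matrix} is a block
matrix $\Xi=(x_{\alpha\beta}\,\Xi_{\alpha\beta})$ in which the
$\Xi_{\alpha\beta}$ are matrices over $\mathbb F$ and the $x_{\alpha\beta}$
are distinct indeterminates, one for each block. The following formula is
due to Iwata and Murota \cite{IM}. The version for an arbitrary field and
the algorithm are given by Hirai and Iwamasa
\cite[Theorems~1.1 and~2.1, Corollary~2.2]{HI}.

\begin{theorem}\label{thm:IM}
  Let $\Xi$ be a generic partitioned matrix over $\mathbb F$ with $\mu$ row
  blocks and $\mu'$ column blocks, each of size at most two. Then
  \[
    \rank\Xi\;=\;\min\Big\{\sum_\alpha\codim\mathcal X_\alpha
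      +\sum_\beta\codim\mathcal Y_\beta\Big\}.
  \]
  Here $\mathcal X_\alpha$ and $\mathcal Y_\beta$ range over
  $\mathbb F$-subspaces of the coordinate spaces of the row and column
  blocks such that
  $\mathcal X_\alpha^T\,\Xi_{\alpha\beta}\,\mathcal Y_\beta=0$ for all
  $\alpha,\beta$. The rank can be computed deterministically with
  $O((\mu\mu')^2\min\{\mu,\mu'\})$ operations.
\end{theorem}

The references take all blocks to have size exactly two. A block of size one
is covered by adding a zero row or column, since the added coordinate
direction can always be included in the corresponding subspace. The right
side of the formula is the noncommutative rank \cite{FR}, which can exceed
the ordinary rank for larger blocks. Other linear versions of Menger's
theorem and their relation to noncommutative rank are discussed in
\cite{Weaver}.

\section{Colored trek separation}\label{sec:colored}

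We send a token along each trek. At any moment it has one of three colors,
denoted $1$, $2$ and $*$, and it may be stopped on the way. The \emph{type}
of a left arc arising from the edge $e$ is the set $\{i:e\in E_i\}$. For a
right arc it is $\{j:e\in F_j\}$. Arcs act on colors by the following table,
in which a dash means that the token is stopped.
\begin{equation}\label{eq:table}
  \begin{array}{c|ccccc}
    \text{color} & \text{type }\{1,2\} & \text{type }\{1\} &
      \text{type }\{2\} & \text{type }\emptyset & \text{top arc}\\ \hline
    1 & 1 & 1 & - & - & *\\
    2 & 2 & - & 2 & - & *\\
    {*} & * & 1 & 2 & - & -
  \end{array}
\end{equation}

\begin{definition}\label{def:gate}
  There are two kinds of \emph{gates}. For distinct colors $c$ and $d$, the
  \emph{filter} $(c,d)$ stops a token of color $c$ and gives any other token
  the color $d$. It has cost $1$. The \emph{wall} stops every token and has
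  cost $2$.
\end{definition}

\begin{definition}\label{def:sep}
  Place at most one gate at each node of $\widehat G$. Given a row $(a,i)$,
  a column $(b,j)$ and a trek from $a$ to $b$, start a token with color $i$
  and let the arcs and gates of the trek act on it in order, including any
  gates at the first and last node. The token is \emph{accepted} if it is
  never stopped and its final color is $j$ or $*$. The placement is a
  \emph{colored separator} for $M$ if no token is accepted, whatever the
  row, column and trek. Its \emph{cost} is the total cost of its gates.
\end{definition}

The definition involves only the graph and the given sets. It can be checked
by a reachability search among the $6n$ pairs of a node and a color.

\begin{example}
  In Example~\ref{ex:one} we have $A_1=\{a,b\}$, $A_2=\emptyset$,
  $B_1=\{p\}$ and $B_2=\{z\}$, with $E_1=E_2=F_1=D$ and $F_2=F$. Without
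  gates, a token from $a$ reaches $g^r$ with color $*$, and a token from $b$
  reaches it with color $1$. A wall at $g^r$ is a separator of cost $2$. A
  single filter at $g^r$ is not a separator.
\end{example}

\begin{example}
  In Example~\ref{ex:two} we have $A_1=A_2=\{a,b\}$, $B_1=V$ and
  $B_2=\emptyset$, with $E_1=F_1=F_2=D$ and $E_2=F$. Put the filter $(1,*)$
  at $a^\ell$ and at $b^\ell$, and the filter $(1,2)$ at $s^\ell$. A token
  that leaves its first node has color $*$, so it cannot cross the top arc
  at $a$, $b$ or $g$. If it moves on to $s^\ell$, then it arrives with color
  $1$ and is stopped. This separator has cost $3$. On the left side, the
  color $*$ keeps track of the difference $X-X^F$.
\end{example}

We can now state our main result.

\begin{theorem}\label{thm:main}
  For every directed graph $G$, the generic rank of the matrix $M$
  in~\eqref{eq:M} equals the least cost of a colored separator for $M$. This
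  number can be computed deterministically in time $O(n^5)$.
\end{theorem}

The proof is given in Appendix~\ref{app:main}. It uses the following linear
model for colors. Attach a copy of $\R^2$ to each node. Identify the colors
$1$ and $2$ with the lines spanned by $e_1$ and $e_2$. Identify $*$ with the
line spanned by $e_1-e_2$ at the nodes $v^\ell$, and by $e_1+e_2$ at the
nodes $v^r$. For a left or right arc $\alpha$, let $Q_\alpha$ be the
diagonal $0/1$ matrix whose $i$th diagonal entry is $1$ when $i$ is in the
type of $\alpha$. For a top arc, let $Q_\alpha$ be the all-ones matrix.
These matrices map lines to lines or to zero exactly as
in~\eqref{eq:table}.

For a node $w$, let $\Pi_w$ be the identity if $w$ has no gate, zero if it
has a wall, and the projection with kernel $c$ and image $d$ if it has the
filter $(c,d)$. The cost at $w$ is $\rank(I-\Pi_w)$. On a trek with nodes
$w_0,\dots,w_k$ and arcs $\alpha_1,\dots,\alpha_k$, the token for the row
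$(a,i)$ and the column $(b,j)$ is accepted if and only if
\begin{equation}\label{eq:product}
  e_j^T\,\Pi_{w_k}Q_{\alpha_k}\Pi_{w_{k-1}}\cdots
  \Pi_{w_1}Q_{\alpha_1}\Pi_{w_0}\,e_i\;\ne\;0 .
\end{equation}
The same model works over the field $\mathbb F_2$ with two elements. There
the three colors are precisely the three lines of the plane
$\mathbb F_2^2$.

\begin{remark}
  Correlated errors are covered as well. Replace a bidirected edge
  $u\leftrightarrow v$ by a new source vertex with edges to $u$ and $v$, and
  put the new edges in all four edge sets. As in \cite{STD}, the resulting
  error covariance matrices are Zariski dense among those of the mixed
  graph, so generic ranks are unchanged.
\end{remark}

As a first consequence, we obtain a complete criterion for conditional
independence in linear Gaussian twin networks.

\begin{corollary}\label{cor:twin}
  Let the errors be Gaussian, let $F\subseteq D$, and let $\xi$, $\eta$,
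  $\zeta$ be subvectors of $(X,X^F)$. Then $\xi$ and $\eta$ are
  conditionally independent given $\zeta$ for generic parameters if and only
  if the least costs of colored separators for
  $\Cov((\xi,\zeta),(\eta,\zeta))$ and for $\Cov(\zeta,\zeta)$ are equal.
\end{corollary}

\begin{proof}
  Up to repeated rows and columns, both matrices have the
  form~\eqref{eq:M} with $E_1=F_1=D$ and $E_2=F_2=F$. Replacing $\xi$ and
  $\eta$ by their residuals after regression on $\zeta$ shows that the ranks
  differ by the rank of the conditional covariance of $\xi$ and $\eta$ given
  $\zeta$. This holds even if $\zeta$ is degenerate. Now apply
  Theorem~\ref{thm:main}.
\end{proof}

\section{Trek systems and linear programs}\label{sec:flows}

Call a trek from $a$ to $b$ \emph{admissible} if there are $i$ and $j$ with
$a\in A_i$ and $b\in B_j$ such that its left side uses only edges in $E_i$
and its right side only edges in $F_j$. By~\eqref{eq:table}, a trek that
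meets no gate carries an accepted token if and only if it is admissible. We
compare the rank with three numbers.
\begin{itemize}
\item $\nu$ is the largest size of a family of admissible treks with no
  sided intersection.
\item $\nu^*$ is the largest total weight of a \emph{fractional trek
  system}. This is a nonnegative weighting of finitely many admissible treks
  in which the treks through each node of $\widehat G$ weigh at most $1$
  together.
\item $\tau$ is the least size of a set of nodes of $\widehat G$ that meets
  every admissible trek.
\end{itemize}

\begin{corollary}\label{cor:chain}
  We have $\nu\le\nu^*\le\tau\le\rank M\le2\tau$. If $A_2=B_2=\emptyset$,
  then $\rank M=\tau$.
\end{corollary}

\begin{proof}
  The first inequality is clear. The second holds because each weighted trek
  visits one of $\tau$ nodes, each of which carries weight at most $1$. The
  gates of a colored separator meet every admissible trek and cost at least
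  $1$ each, so $\tau\le\rank M$ by Theorem~\ref{thm:main}. Walls at $\tau$
  nodes that meet every admissible trek form a separator, so
  $\rank M\le2\tau$.

  If $A_2=B_2=\emptyset$, we may take $E_2=E_1$ and $F_2=F_1$. Then the arcs
  keep a token in color $1$ on the left side and in color $*$ on the right
  side, unless they stop it. The walls can therefore be replaced by filters
  $(1,2)$ on the left and $(*,1)$ on the right.
\end{proof}

The last assertion contains the trek separation theorem of \cite{STD} and
its restricted version in \cite{DRW}. The inequality $\nu\le\rank M$ is the
sufficient condition of \cite{SD}. Example~\ref{ex:one} has $\tau=1$ and
rank $2$.

We turn to the conjecture. Its data are a directed graph $G$, a subgraph
$G_1=(V,D_1)$, a set $Y$ of allowed sources and disjoint sets $Z$ and $P$ of
sinks. The linear program $\mathrm{Lp}(G,G_1,Z,P,Y)$ of
\cite[Section~4]{SD} maximizes the total value of two flows from $Y$. One
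ends in $Z$ and is confined to $G_1$, and the other ends in $P$. Together
they may put at most one unit on each vertex. Conjecture~4.3 of \cite{SD}
states that whenever the optimal value is $|Z|+|P|$, it is attained by an
integer solution.

\begin{figure}[t]
  \centering
  \tikzset{v/.style={circle,draw,thick,fill=gray!20,inner sep=0pt,
      minimum size=7.5mm}, e/.style={-latex,thick,blue},
      d/.style={-latex,thick,red,dashed}}
  \begin{tikzpicture}[scale=0.95]
    \node[v] (y1) at (-2.6,0) {$y_1$}; \node[v] (z) at (2.6,0) {$z$};
    \node[v] (y2) at (0,2) {$y_2$};    \node[v] (p) at (0,-2) {$p$};
    \node[v] (a) at (-0.9,0.75) {$g_{11}$};
    \node[v] (b) at (0.9,0.75) {$g_{12}$};
    \node[v] (c) at (-0.9,-0.75) {$g_{21}$};
    \node[v] (d) at (0.9,-0.75) {$g_{22}$};
    \draw[e] (y1)--(a); \draw[e] (a)--(b); \draw[e] (b)--(z);
    \draw[e] (y1)--(c); \draw[e] (c)--(d); \draw[e] (d)--(z);
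    \draw[d] (y2)--(a); \draw[d] (a)--(c); \draw[d] (c)--(p);
    \draw[d] (y2)--(b); \draw[d] (b)--(d); \draw[d] (d)--(p);
  \end{tikzpicture}
  \caption{A counterexample to the conjecture. The subgraph $G_1$ consists
    of the solid edges.}\label{fig:grid}
\end{figure}

\begin{proposition}\label{prop:conj}
  The conjecture is false, even for acyclic graphs with $|Z|=|P|=1$.
  However, whenever the optimal value is $|Z|+|P|$, the matrix
  \[
    \Big(\ \big[(I-\Lambda)^{-1}\big]_{Y,P}\quad
      \big[(I-\Lambda_{D_1})^{-1}\big]_{Y,Z}\ \Big)
  \]
  has generically full column rank.
\end{proposition}

\begin{proof}
  Let $G_1$ consist of the paths $y_1\to g_{i1}\to g_{i2}\to z$ for $i=1,2$.
  Obtain $G$ by adding the paths $y_2\to g_{1j}\to g_{2j}\to p$ for $j=1,2$;
  see Figure~\ref{fig:grid}. Take $Y=\{y_1,y_2\}$, $Z=\{z\}$ and $P=\{p\}$.
  Half a unit on each of the four paths is a feasible flow of value $2$. An
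  integer solution of value $2$ gives two vertex disjoint paths. The path to
  $z$ starts at $y_1$ and fills one row of the grid $(g_{ij})$. The path to
  $p$ then starts at $y_2$, so it enters the grid in the first row and
  leaves it from the second. Hence the paths meet, a contradiction.

  For the second claim, take $A_1=Y$, $A_2=\emptyset$, $E_1=E_2=\emptyset$,
  $(B_1,F_1)=(P,D)$ and $(B_2,F_2)=(Z,D_1)$. Then $M$ is the displayed
  matrix with its rows scaled by the $\phi_y$. Decomposing the two flows
  into paths, and discarding cycles, gives a fractional trek system of
  weight $|Z|+|P|$. Corollary~\ref{cor:chain} applies.
\end{proof}

\section{Identification with arbitrarily structured latent variables}
\label{sec:ident}

In Section~\ref{sec:lsc} we recall the criterion of \cite{SD}. In
Section~\ref{sec:new} we replace its condition on trek systems by colored
trek separation, and in Section~\ref{sec:complexity} we compare the cost of
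checking the two criteria.

\subsection{The latent-subgraph criterion}\label{sec:lsc}

Partition $V=\cO\sqcup\cL$ into observed and latent vertices. The entries of
\[
  \oL=\Lambda_{\cO,\cO}+\Lambda_{\cO,\cL}(I-\Lambda_{\cL,\cL})^{-1}
  \Lambda_{\cL,\cO}
\]
are the \emph{semi-direct effects}. Column $v$ of $\oL$ is supported on the
set $\opa(v)$ of observed vertices that reach $v$ by a nontrivial directed
path whose inner vertices are all latent. The column is \emph{rationally
identifiable} if its entries lie in the subfield of $\R(\lambda,\phi)$
generated by the covariances of $X_\cO$.

Let $\Dlat$ be the set of edges with a latent tail. A trek is \emph{latent}
if all its edges are in $\Dlat$. Eliminating $X_\cL$ from~\eqref{eq:sem}
shows that the residual vector $R:=X_\cO^{\Dlat}$ satisfies
\begin{equation}\label{eq:resid}
  R=(I-\oL)^TX_\cO .
\end{equation}

Suppose that the columns indexed by $K\subseteq\cO$ are already identified,
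and let $v\in\cO\setminus K$. A \emph{setup} for $(v,K)$ consists of sets
$H_1,H_2\subseteq\cL$ and $Z\subseteq K\setminus\opa(v)$ with
$|Z|=|H_1|+|H_2|$. We call $|Z|$ its \emph{order}. Let $U$ be the set of
$u\in\cO$ such that every latent trek from $u$ to $Z\cup\{v\}$ meets $H_1$
on its left side or $H_2$ on its right side. Trivial treks show that $U$ is
disjoint from $Z\cup\{v\}$. Let $U^\circ$ be the set of $y\in U$ all of
whose observed ancestors are in $U$. In this notation, one step of the
method of \cite[Section~3]{SD} reads as follows.

\begin{definition}\label{def:lsc}
  A setup satisfies the \emph{latent-subgraph criterion} if there are a set
  $Y\subseteq U^\circ\cup(U\cap K)$ of size $|\opa(v)|+|Z|$ and a system of
  $|Y|$ treks from $Y$ to $\opa(v)\cup Z$ with no sided intersection, such
  that all left sides, and the right sides of the treks ending in $Z$, use
  only edges in $\Dlat$.
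\end{definition}

\subsection{A stronger criterion}\label{sec:new}

Given a setup, let $\xi$ be the vector formed by the $X_y$ with
$y\in U^\circ$ and the $R_y$ with $y\in U\cap K$. Define
\begin{equation}\label{eq:Mv}
  M_v=\Cov\big(\xi,(X_{\opa(v)},R_Z)\big).
\end{equation}
This is the matrix~\eqref{eq:M} with $E_1=F_1=D$, $E_2=F_2=\Dlat$,
$A_1=U^\circ$, $A_2=U\cap K$, $B_1=\opa(v)$ and $B_2=Z$.

\begin{definition}\label{def:new}
  A setup satisfies the \emph{separator criterion} if $M_v$ has no colored
  separator of cost less than $|\opa(v)|+|Z|$.
\end{definition}

\begin{theorem}\label{thm:ident}
  Suppose that the columns of $\oL$ indexed by $K$ are rationally
  identifiable. If some setup for $(v,K)$ satisfies the separator criterion,
  then column $v$ is rationally identifiable. Moreover, a setup that
  satisfies the latent-subgraph criterion also satisfies the separator
  criterion.
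\end{theorem}

\begin{proof}
  The linear system that we solve is the one used in \cite{SD}.
  By~\eqref{eq:resid}, each $X_y$ is a linear combination of the $R_u$ with
  $u=y$ or $u$ an observed ancestor of $y$. Hence every entry of $\xi$ is a
  linear combination of the entries of $R_U$. The last assertion of
  Corollary~\ref{cor:chain} shows that $\Cov(R_U,R_{Z\cup\{v\}})$ has rank
  at most $|H_1|+|H_2|=|Z|$. So $\Cov(\xi,R_{Z\cup\{v\}})$ has rank at most
  $|Z|$ as well.

  By Theorem~\ref{thm:main}, $M_v$ has full column rank. In particular,
  $\Cov(\xi,R_Z)$ has rank $|Z|$, and thus
  $\Cov(\xi,R_v)=\Cov(\xi,R_Z)\psi$ for some vector $\psi$ of rational
  functions. Substituting $X_v=\oL_{\opa(v),v}^TX_{\opa(v)}+R_v$ gives
  \[
    M_v\begin{pmatrix}\oL_{\opa(v),v}\\ \psi\end{pmatrix}=\Cov(\xi,X_v).
  \]
  The residuals that occur in $M_v$ and $\xi$ are indexed by $K$. They are
  therefore linear combinations of observed variables with identifiable
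  coefficients. So the matrix and the right side of this system are rational
  in the observed covariances, and by Cramer's rule so is its unique
  solution.

  Finally, the treks in Definition~\ref{def:lsc} are admissible for $M_v$.
  They show that $\nu\ge|\opa(v)|+|Z|$, and the last claim follows from
  Corollary~\ref{cor:chain} and Theorem~\ref{thm:main}.
\end{proof}

The last step of the proof works equally with $\nu^*$ in place of $\nu$. So
the linear relaxation may safely be used for identification, even though it
need not have an integer solution.

\subsection{Complexity}\label{sec:complexity}

We say that a criterion \emph{certifies $G$ with order $k$} if, starting
from $K=\emptyset$, all observed vertices can be added to $K$ one at a time,
each by a setup of order at most $k$ that satisfies the criterion.

\begin{theorem}\label{thm:complexity}
  Fix an integer $k\ge1$.
  \begin{enumerate}
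  \item[(i)] Whether the separator criterion certifies $G$ with order $k$
    can be decided deterministically in time $O(n^{2k+7})$.
  \item[(ii)] Deciding whether the latent-subgraph criterion certifies $G$
    with order $k$ is NP-complete, even for acyclic graphs. The same holds
    with no bound on the order.
  \item[(iii)] Infinitely many acyclic graphs are certified by the separator
    criterion with order $1$, but are not certified by the latent-subgraph
    criterion with any order.
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
  Enlarging $K$ preserves each setup for a vertex outside $K$ and only adds
  rows to $M_v$. So vertices may be added greedily. There are at most $n$
  rounds, each with at most $n$ candidates $v$ and $O(n^{2k})$ setups per
  candidate. The sets $U$ and $U^\circ$ are found by reachability searches,
  and each setup is tested in time $O(n^5)$ by Theorem~\ref{thm:main}.
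\end{proof}

Parts (ii) and (iii) are proved in Appendix~\ref{app:np}. The following
small graph already distinguishes the two criteria.

\begin{example}\label{ex:ident}
  Take observed vertices $r,s,y,z,p,v$, latent vertices $t,g$, and edges
  \[
    t\to y,\ \ t\to s,\ \ t\to v,\ \ t\to g,\ \ r\to s,\ \ s\to g,\ \
    g\to z,\ \ g\to p,\ \ p\to v.
  \]
  For each $w\in\{r,z,p\}$, add a latent source with children $w$ and $v$.
  Using $r$ as an instrument identifies every column but that of $v$. For
  $v$, the argument of Lemma~\ref{lem:forced} below forces $Y=\{y,s\}$ and
  $Z=\{z\}$ in Definition~\ref{def:lsc}. The treks to $p$ and $z$ then both
  have $g$ on their right sides, so the latent-subgraph criterion fails.
  The separator criterion holds with $H_1=\{t\}$, $H_2=\emptyset$ and
  $Z=\{z\}$, since
  \[
    \det\Cov\big((R_y,R_s),(X_p,R_z)\big)
    =-\phi_s\phi_t\,\lambda_{ty}\lambda_{tg}\lambda_{sg}\lambda_{gp}
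      \lambda_{gz}.
  \]
  The resulting formula is
  \[
    \lambda_{pv}=\frac{\det\Cov\big((R_y,R_s),(X_v,R_z)\big)}
                      {\det\Cov\big((R_y,R_s),(X_p,R_z)\big)},
  \]
  where $R_y=X_y$, $R_s=X_s-(\sigma_{rs}/\sigma_{rr})X_r$ and
  $R_z=X_z-(\sigma_{rz}/\sigma_{rs})X_s$, and $\sigma_{uw}=\Cov(X_u,X_w)$.
\end{example}

\section{Beyond two subgraphs}\label{sec:three}

The matrix~\eqref{eq:M} has an evident analogue with three edge sets on each
side. The linear model of Section~\ref{sec:colored} extends to it, with
$\R^3$ at each node and $3\times3$ matrices $Q_\alpha$. We now allow
\emph{arbitrary} real $3\times3$ matrices $\Pi_w$ as gates. They form a
separator if all the products in~\eqref{eq:product} vanish, and the cost is
$\sum_w\rank(I-\Pi_w)$. Even with this freedom, separators do not explain
every vanishing determinant. The example below encodes the generic
skew-symmetric $3\times3$ matrix, whose commutative and noncommutative ranks
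are known to differ \cite{FR}.

\begin{proposition}\label{prop:three}
  There is an acyclic graph with one edge set for the rows and three for the
  columns such that $M$ is a singular $6\times6$ matrix, while every
  separator has cost at least $6$.
\end{proposition}

\begin{proof}
  Read indices modulo $3$. The vertices are $u$, $t$ and $a_i,c_i,w_i$ for
  $i=1,2,3$. The edges, each listed with the set of $j$ for which it lies in
  $F_j$, are
  \[
    a_i\to u:\{i\},\quad u\to w_i:\{i,i+1\},\quad
    c_i\to w_i:\{i+1,i+2\},\quad w_i\to t:\{1,2,3\}.
  \]
  Let $A_1$ consist of the six sources $a_i,c_i$, let $A_2=A_3=\emptyset$
  and $E_1=E_2=E_3=D$, and let $B_j=\{t,w_{j-1}\}$.

  After rescaling its coefficients, a linear combination of the rows
  produces the vector $\sum_i\xi_ie_i$ at $u^r$ and the vector
  \[
    \lambda_{uw_i}(\xi_ie_i+\xi_{i+1}e_{i+1})+\eta_i(e_{i+1}+e_{i+2})
  \]
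  at $w_i^r$. The combination vanishes in column $(w_i,i+1)$ if and only if
  $\eta_i=-\lambda_{uw_i}\xi_{i+1}$. When this holds for all $i$, the vector
  at $t^r$ is $\sum_ix_i(\xi_ie_i-\xi_{i+1}e_{i+2})$ with
  $x_i=\lambda_{w_it}\lambda_{uw_i}$. So the left kernel of $M$ is given by
  \begin{equation}\label{eq:kernel}
    x_j\xi_j=x_{j+1}\xi_{j+2},\qquad j=1,2,3.
  \end{equation}
  The nonzero solution $\xi_j=x_{j+1}$ shows that $M$ is singular.

  Now use $2\times2$ matrices as arc weights, so that the $\xi_i$ and
  $\eta_i$ lie in $\R^2$. Give the arc $w_i^r\to t^r$ the weight $x_i$,
  where
  \[
    x_1=I,\qquad x_2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
    x_3=\begin{pmatrix}0&0\\1&0\end{pmatrix},
  \]
  and give all other arcs the weight $I$. The kernel of the resulting
  $12\times12$ transfer matrix is again given by~\eqref{eq:kernel}, with
  $\eta_i=-\xi_{i+1}$. The equations say that $\xi_1=x_2\xi_3$,
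  $\xi_2=x_3\xi_3$ and $(x_2x_3-x_3x_2)\xi_3=0$. The commutator is
  $\diag(1,-1)$, so the kernel is zero. On the other hand, the proof of
  Lemma~\ref{lem:upper} applies to these weights, with each gate $\Pi_w$
  replaced by $\Pi_w\otimes I_2$ and with all sums finite. It bounds the
  rank by twice the cost of any separator. The cost is thus at least $6$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsubsection*{Contributions}

Theorem~\ref{thm:main} gives a necessary and sufficient graphical condition
for rank constraints across two subgraphs, and Proposition~\ref{prop:three}
shows that the number two cannot be raised. For a single subgraph, finding
disjoint treks and deciding the rank are the same problem. For two
subgraphs, the first is NP-complete while the second stays polynomial. This
is why the stronger of the two criteria in Section~\ref{sec:ident} is the
easier one to check.

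\subsubsection*{Identifiability}

The separator criterion decides exactly whether the linear system of a given
setup has a unique solution. It is only a sufficient condition for
identifiability, and our running time is exponential in the order. For
latent factor graphs, Hochsprung, Sturma, Runge, Drton and Gerhardus
\cite{HSRDG} extend the criterion of \cite{BDSW} in a different direction,
by allowing vertices in $Z$ whose parents are not yet identified. We make no
claim of containment between their criterion and ours.

\begin{problem}
  Combine colored trek separation with partially identified residuals, for
  arbitrary latent structure.
\end{problem}

\subsubsection*{Separate samples}

The blocks of $M$ are covariances of variables that are driven by the same
errors. An observational and an experimental sample give access instead to
parts of $\Sigma^{D,D}$ and $\Sigma^{F,F}$. For their difference,
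Lemma~\ref{lem:decouple} no longer applies, because an error variance can
then multiply a matrix of rank two.

\begin{problem}
  Give a graphical formula for the generic rank of a submatrix of
  $\Sigma^{D,D}-\Sigma^{F,F}$.
\end{problem}

\appendix

\section{Proofs for Section~\ref{sec:colored}: colored trek separation}
\label{app:main}

We first give each arc of the trek network its own weight. We then bound the
rank from above by a resolvent identity over $\R$, and from below by
applying Theorem~\ref{thm:IM} over $\mathbb F_2$.

\subsection{The transfer matrix}

Let $y_\alpha$ be an indeterminate for each arc $\alpha$ of $\widehat G$.
Let $N$ be the $4n\times4n$ matrix with $2\times2$ blocks indexed by nodes,
whose block $(w',w)$ is $y_\alpha Q_\alpha$ if $\alpha$ is an arc $w\to w'$,
and zero if there is no such arc. Let $S$ have one column for each row
$(a,i)$ of $M$, equal to $e_i$ at the node $a^\ell$ and zero elsewhere. Let
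$T$ have one row for each column $(b,j)$ of $M$, equal to $e_j^T$ at $b^r$
and zero elsewhere. The \emph{transfer matrix} is
\[
  \widehat M=T(I-N)^{-1}S .
\]

\begin{lemma}\label{lem:decouple}
  The rank of $M$ over $\R(\lambda,\phi)$ equals the rank of $\widehat M$
  over $\R(y)$.
\end{lemma}

\begin{proof}
  Rename the weights as $\lambda_{uv}$ on left arcs, $\lambda'_{uv}$ on
  right arcs and $\phi_v$ on top arcs. Let $L(\lambda)$ have as its column
  $(a,i)$ the $a$th column of $(I-\Lambda_{E_i})^{-1}$. Let $L'(\lambda')$
  have as its column $(b,j)$ the $b$th column of $(I-\Lambda'_{F_j})^{-1}$.
  Expanding $(I-N)^{-1}$ as a sum over walks, and splitting each walk at its
  top arc, gives
  \[
    \widehat M^{\,T}=L(\lambda)^T\,\Phi\,L'(\lambda'),\qquad
    M=L(\lambda)^T\,\Phi\,L'(\lambda).
  \]
  By the Cauchy--Binet formula, the minor of $\widehat M^{\,T}$ with row set
  $J$ and column set $J'$ is
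  \[
    \sum_{C\subseteq V,\ |C|=|J|}\det L(\lambda)_{C,J}\,
      \det L'(\lambda')_{C,J'}\prod_{v\in C}\phi_v .
  \]
  As in \cite{STD}, different sets $C$ contribute different monomials in
  $\phi$. So the minor is nonzero if and only if both determinants are
  nonzero for some $C$. This condition is unaffected by putting
  $\lambda'=\lambda$.
\end{proof}

\subsection{Separators bound the rank}

\begin{lemma}\label{lem:upper}
  If $M$ has a colored separator of cost $c$, then $\rank\widehat M\le c$.
\end{lemma}

\begin{proof}
  Let $\Pi$ be the block diagonal matrix with blocks $\Pi_w$, so that
  $\rank(I-\Pi)=c$. As a formal power series in $y$,
  \[
    T\,\Pi(I-N\Pi)^{-1}S=\sum_{k\ge0}T\,\Pi(N\Pi)^kS .
  \]
  Each entry is a sum over treks, and each term is a product of arc weights
  times the scalar in~\eqref{eq:product}. All these scalars vanish, so the
  matrix is zero. Since $(I-N\Pi)-(I-N)\Pi=I-\Pi$, we obtain
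  \begin{align*}
    \widehat M&=T\big[(I-N)^{-1}-\Pi(I-N\Pi)^{-1}\big]S\\
      &=T(I-N)^{-1}\,(I-\Pi)\,(I-N\Pi)^{-1}S .
  \end{align*}
  The middle factor has rank $c$.
\end{proof}

\subsection{Constructing a separator}

Introduce further indeterminates. Let $\Delta$ be block diagonal with a
block $x_wI_2$ for each node $w$. Let $\Delta_S$ and $\Delta_T$ be diagonal,
with one new indeterminate for each column of $S$ and each row of $T$.
Define
\[
  \Xi=\begin{pmatrix}\Delta-N & S\Delta_S\\ \Delta_TT & 0\end{pmatrix}.
\]
Partition $\Xi$ into one row block and one column block of size two for each
node, a column block of size one for each pair $(a,i)$, and a row block of
size one for each pair $(b,j)$. The network $\widehat G$ has no loops and no
parallel arcs. Hence each nonzero block is an integer matrix times an
indeterminate that occurs in no other block. We may thus regard $\Xi$ as a
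generic partitioned matrix over $\R$ or over $\mathbb F_2$, and we write
$\rank_\R\Xi$ and $\rank_{\mathbb F_2}\Xi$ for its two ranks.

\begin{lemma}\label{lem:schur}
  We have $\rank_{\mathbb F_2}\Xi\le\rank_\R\Xi=4n+\rank\widehat M$.
\end{lemma}

\begin{proof}
  A minor that is nonzero modulo $2$ is nonzero over $\R$, which gives the
  inequality. The Schur complement of the invertible matrix $\Delta-N$ in
  $\Xi$ is
  \[
    -\Delta_T\,T(I-\Delta^{-1}N)^{-1}\Delta^{-1}S\,\Delta_S .
  \]
  Here $\Delta^{-1}S$ is $S$ with rescaled columns, and $\Delta^{-1}N$ is
  $N$ with the weight of each arc $\alpha:w\to w'$ replaced by
  $y_\alpha/x_{w'}$. These weights are algebraically independent. So the
  Schur complement has the same rank as $\widehat M$.
\end{proof}

\begin{lemma}\label{lem:lower}
  There is a colored separator for $M$ of cost at most
  $\rank_{\mathbb F_2}\Xi-4n$.
\end{lemma}

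\begin{proof}
  We work over $\mathbb F_2$. Choose subspaces that attain the minimum in
  Theorem~\ref{thm:IM}. For a node $w$, put $\Wout_w=\mathcal Y_w$ and
  $\Win_w=\{q\in\mathbb F_2^2:\mathcal X_w^Tq=0\}$. Then
  \[
    \codim\mathcal X_w+\codim\mathcal Y_w=2+\dim\Win_w-\dim\Wout_w .
  \]
  Call a block of size one \emph{deleted} if its subspace is zero, and let
  $m$ be the number of deleted blocks. Since there are $2n$ nodes,
  \[
    \rank_{\mathbb F_2}\Xi-4n=m+\sum_w\big(\dim\Win_w-\dim\Wout_w\big).
  \]
  The vanishing conditions in Theorem~\ref{thm:IM} say that
  \begin{enumerate}
  \item[(a)] $\Wout_w\subseteq\Win_w$ for every node $w$;
  \item[(b)] $Q_\alpha\Wout_w\subseteq\Win_{w'}$ for every arc
    $\alpha:w\to w'$;
  \item[(c)] $e_i\in\Win_{a^\ell}$ for every pair $(a,i)$ that is not
    deleted;
  \item[(d)] $e_j^T\Wout_{b^r}=0$ for every pair $(b,j)$ that is not
    deleted.
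  \end{enumerate}
  These conditions survive enlarging a space $\Win_w$ or shrinking a space
  $\Wout_w$. For each deleted pair $(a,i)$, add $e_i$ to $\Win_{a^\ell}$.
  For each deleted pair $(b,j)$, intersect $\Wout_{b^r}$ with the kernel of
  $e_j^T$. Each step changes one dimension by at most one. Afterwards
  (a)--(d) hold for all pairs, and
  \[
    \sum_w\big(\dim\Win_w-\dim\Wout_w\big)\le\rank_{\mathbb F_2}\Xi-4n .
  \]

  Every line in $\mathbb F_2^2$ is a color, so we can place gates as
  follows.
  \begin{itemize}
  \item If $\Wout_w=\Win_w$, place no gate.
  \item If $\Win_w$ is a color $c$ and $\Wout_w=0$, place a filter $(c,d)$
    with any $d\ne c$.
  \item If $\Win_w=\mathbb F_2^2$ and $\Wout_w$ is a color $d$, place a
    filter $(c,d)$ with any $c\ne d$.
  \item If $\Win_w=\mathbb F_2^2$ and $\Wout_w=0$, place a wall.
  \end{itemize}
  By (a), these cases are exhaustive. In each of them the cost at $w$ is
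  $\dim\Win_w-\dim\Wout_w$, and $\Pi_w$ maps $\Win_w$ into $\Wout_w$. By
  (c), (b) and induction along a trek, a token that has not been stopped
  arrives at each node $w$ with a color in $\Win_w$ and leaves it with a
  color in $\Wout_w$. By (d), the space $\Wout_{b^r}$ contains neither the
  color $j$ nor the color $*$ when $b\in B_j$. So no token is accepted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $c$ be the least cost of a colored separator. By
  Lemmas~\ref{lem:lower}, \ref{lem:schur} and~\ref{lem:upper},
  \[
    c\;\le\;\rank_{\mathbb F_2}\Xi-4n\;\le\;\rank\widehat M\;\le\;c .
  \]
  Lemma~\ref{lem:decouple} now gives $\rank M=c=\rank_{\mathbb F_2}\Xi-4n$.
  The matrix $\Xi$ has at most $4n$ row blocks and at most $4n$ column
  blocks. By Theorem~\ref{thm:IM}, its rank over $\mathbb F_2$ can be
  computed in time $O(n^5)$.
\end{proof}

\section{Proofs for Section~\ref{sec:ident}: hardness of the latent-subgraph
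  criterion}\label{app:np}

The decision problems in Theorem~\ref{thm:complexity}(ii) are in NP. Indeed,
a certificate lists the vertices in order, with a setup and a trek system
for each. Removing cycles from the sides of the treks preserves all
requirements, so the certificate has polynomial size.

For hardness we reduce from 3-SAT. Encoding a truth assignment by a path
that chooses one of two tracks for each variable is an idea of Even, Itai
and Shamir \cite{EIS}. The additional task is to ensure that the criterion
cannot succeed through some unintended choice of $Y$, $Z$, $H_1$ and $H_2$.

\subsection{The graph of a formula}

Consider a formula with variables $x_1,\dots,x_q$ and clauses
$\gamma_1,\dots,\gamma_m$, where $m\ge1$ and each clause has three distinct
literals. The observed vertices are $v,y,z$ and $r_j,s_j,p_j$ for
$j=1,\dots,m$. The latent vertices and the edges are as follows.
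\begin{enumerate}
\item There are latent vertices $t_0,\dots,t_q$. For each of the two
  literals $l$ of $x_i$, there is a \emph{track}
  $t_{i-1}\to g_{l,1}\to\dots\to g_{l,m}\to t_i$ with new latent inner
  vertices.
\item There are edges $t_0\to y$, $t_0\to v$ and $t_q\to z$. For each $j$,
  there are edges $t_0\to s_j$, $r_j\to s_j$ and $p_j\to v$.
\item For each literal $l$ in $\gamma_j$, there are edges
  $s_j\to g_{l,j}\to p_j$.
\item For each $w\in\{z,r_1,\dots,r_m,p_1,\dots,p_m\}$, there is a latent
  source $u_w$ whose children are $w$ and $v$.
\end{enumerate}
This graph is acyclic and has polynomial size. We have
$\opa(v)=\{p_1,\dots,p_m\}$. Put $Y^*=\{y,s_1,\dots,s_m\}$.

\begin{lemma}\label{lem:others}
  All observed vertices other than $v$ can be added to $K$ by the
  latent-subgraph criterion with setups of order $0$.
\end{lemma}

\begin{proof}
  The vertices $y$ and $r_j$ have $\opa=\emptyset$ and are added with
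  $Y=\emptyset$. Let $w$ be $z$ or one of the $s_j$ or $p_j$. The only
  proper ancestor of $r_i$ is $u_{r_i}$, so no latent trek joins $r_i$ to
  $w$. Thus $r_i\in U^\circ$ for the empty setup. For $w=s_j$ we have
  $\opa(w)=\{r_j\}$, and we use the trivial trek at $r_j$. In the remaining
  cases $\opa(w)\subseteq\{s_1,\dots,s_m\}$, and we use the treks
  $r_i\to s_i$ with $s_i\in\opa(w)$.
\end{proof}

\begin{lemma}\label{lem:forced}
  If a setup for $v$, of any order, satisfies the latent-subgraph criterion
  with the set $Y$, then $Y=Y^*$ and $Z=\{z\}$.
\end{lemma}

\begin{proof}
  Recall that $Y\subseteq U$ is disjoint from $Z\cup\{v\}$, and that
  $v\notin Z$. The $|Z|$ treks of the system that end in $Z$ are latent, so
  each meets $H_1$ on the left or $H_2$ on the right. They have no sided
  intersection and $|Z|=|H_1|+|H_2|$. Hence every vertex of $H_1\cup H_2$
  lies on one of them.

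  Suppose that $w\in Y\setminus Y^*$. The latent trek
  $w\leftarrow u_w\to v$ forces $u_w\in H_1\cup H_2$. So $u_w$ lies on a
  latent trek from $Y$ to $Z$. As a source, it is the top of that trek, and
  both ends lie in $\{w,v\}$. Neither end can be $v$, so $w\in Y\cap Z$.
  This contradiction shows that $Y\subseteq Y^*$.

  The set $Y$ is not empty, and every vertex of $Y^*$ has a latent trek to
  $v$ through $t_0$. Therefore $H_1\cup H_2\ne\emptyset$ and $|Z|\ge1$. From
  $m+|Z|=|Y|\le m+1$ we conclude that $Y=Y^*$ and $|Z|=1$. The vertex in $Z$
  is not in $Y^*\cup\opa(v)\cup\{v\}$, so it is $z$ or some $r_j$. No latent
  trek joins $Y^*$ to $r_j$, and so $Z=\{z\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}(ii) and (iii)}

Let $K=\cO\setminus\{v\}$, and consider the setup $H_1=\{t_0\}$,
$H_2=\emptyset$, $Z=\{z\}$ of order $1$. Every latent trek from $Y^*$ to
$\{z,v\}$ has top $t_0$, so $Y^*\subseteq U\cap K$.

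Suppose that the formula has a satisfying assignment. Take the trek
$y\leftarrow t_0\to\dots\to t_q\to z$ that follows the tracks of the false
literals. For each $j$, take a trek $s_j\to g_{l,j}\to p_j$ with $l$ a true
literal of $\gamma_j$. These treks have no sided intersection and meet the
requirements of Definition~\ref{def:lsc}. With Lemma~\ref{lem:others}, the
latent-subgraph criterion certifies the graph with order $1$.

Conversely, suppose that it certifies the graph with some order. By
Lemma~\ref{lem:forced}, the trek system for $v$ runs from $Y^*$ to
$\{z,p_1,\dots,p_m\}$. The trek that ends in $z$ has top $t_0$, and its
right side follows one track for each variable. Declare the literals of
these tracks false and their negations true. Now consider the trek that ends
in $p_j$. Its left side uses only edges in $\Dlat$ and ends in $Y^*$, so its
top is neither $p_j$ nor $u_{p_j}$. Its right side therefore enters $p_j$
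from a vertex $g_{l,j}$ with $l$ in $\gamma_j$. Since there is no sided
intersection, the track of $l$ is not used by the trek to $z$. So $l$ is
true, and the formula is satisfied. This proves (ii).

For (iii), take any formula and the setup above. Give weight $1/2$ to the
trek from $y$ to $z$ along all positive tracks, and weight $1/2$ to the one
along all negative tracks. For each $j$, choose two literals $l$ of
$\gamma_j$ and give each trek $s_j\to g_{l,j}\to p_j$ weight $1/2$. All
these treks are admissible for $M_v$, and every node carries weight at most
$1$. Hence $\nu^*\ge m+1=|\opa(v)|+|Z|$. By Corollary~\ref{cor:chain} and
Theorem~\ref{thm:main}, the setup satisfies the separator criterion.
Together with Lemma~\ref{lem:others} and Theorem~\ref{thm:ident}, this shows
that the separator criterion certifies the graph of every formula with order
$1$. The unsatisfiable formulas give the required graphs. \qed

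\end{document}
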